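\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tpi}{2\pi\sqrt{-1}}

\begin{document}

\title{The phase factors as Cauchy integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\em 2020 Math. Subj. Class.} 14D05, 32S40, 53D45, 17B69}

\begin{abstract}
Milanov \cite{M2} proved that the phase factors of an isolated
hypersurface singularity are compatible with the monodromy
representation, which answered a question of Givental about the periods
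of the phase form. We give a short proof of this theorem. The logarithm
of a phase factor is written as a Cauchy integral along a vanishing
path. Analytic continuation drags the path, and each time the path is
pulled back across the pole of the Cauchy kernel, the integral changes
by $2\pi\sqrt{-1}$ times an intersection number.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Givental \cite{G} attached vertex operators to the vanishing cycles of a
singularity by means of period integrals. The composition of two such
operators differs from their normally ordered product by a scalar, the
{\em phase factor}, which is a multivalued function of the deformation
parameters. In order to derive Hirota equations \cite{G,GM} or
$\mathcal{W}$-constraints \cite{BM}, one has to know that analytic
continuation transforms the phase factors in the same way as monodromy
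transforms the cycles. In terms of the logarithmic differential of the
phase factor, the {\em phase form}, this says that certain periods are
integer multiples of $\tpi$. Givental proved such a statement for simple
singularities and raised the question in general.

The question was settled for all isolated singularities by Milanov
\cite[Theorem 2.3]{M2}. His proof has four stages. The phase factors of
the undeformed singularity are evaluated in polylogarithms, using
Hertling's description of the higher residue pairing by the Seifert
form. Jonqui\`ere's inversion formula then gives their behaviour under
the exchange of the two cycles. Next, Dubrovin's continuation theorem
for semi-simple Frobenius manifolds is used to place the critical values
at the vertices of a regular polygon. Finally, the statement is checked
on generators of the fundamental group of the complement of the
discriminant. An analogue for Fano orbifold lines is proved in
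\cite{MST}. The result has recently been applied to simple elliptic
singularities in \cite{M3}, where it is attributed to \cite{M2} and
\cite{MS}. We have not had access to \cite{MS}, so our comparison is
with \cite{M2}.

The proof below uses none of these four stages. The phase factor depends
on two points $\lambda,\mu$ in the plane of values of the function. We
keep $\lambda$ fixed and integrate the logarithmic derivative in $\mu$,
starting from a critical value. The integrand has a pole at $\lambda$,
and on every branch the residue is an intersection number. The
exponential of the integral therefore does not change when the path
crosses $\lambda$, just as for an abelian integral of the third kind
with integer residues. The theorem follows at once, for an arbitrary
loop.

The ingredients are known. Integrals of the phase form starting on the
discriminant occur in \cite{G,GM,MST}. The closed formula for the
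logarithmic derivative is due to Milanov \cite[Proposition 2.3]{M1}, and
in \cite{M2} it is used to find the domain of convergence and the pole
at $\lambda=\mu$. The formula that evaluates the residue is due to
K.~Saito \cite{S}. Both formulas are proved again here. Our contribution
is the observation that the resulting Cauchy integral can be continued
along any loop and accounts for the whole monodromy. The proof occupies
Sections \ref{sec:generic} and \ref{sec:cont}. In Section \ref{sec:loc},
which is not needed for it, we recover the locality of the phase factors
from the same integral. The polylogarithm formula
\cite[Theorem 2.1]{M2} is neither used nor reproved.

\section{Statement of the main results}

\subsection{Singularity theory}
Let $f:(\CC^{n+1},0)\to(\CC,0)$, where $n=2\ell$, have an isolated
critical point with Milnor number $N$ and Jacobi algebra $H$. Let
$F(x,t)$, $t\in B$, be a miniversal deformation over a small ball
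$B\subset\CC^N$, such that $F(x,t+c\one)=F(x,t)+c$ for
$\one=(1,0,\dots,0)$. A primitive form $\omega$ makes $B$ a Frobenius
manifold (see \cite{S,He}), with product $\bullet$, unit $\one$, Euler
field $E$, and flat residue pairing $(\ ,\ )$. We use the pairing and
its flat connection to identify $T_t^*B\cong T_tB\cong H$. All operators
$v\bullet$ are self-adjoint. The eigenvalues of $E\bullet$ are the
critical values $u_1(t),\dots,u_N(t)$ of $F(\cdot,t)$. We call $t$
{\em generic} if they are pairwise distinct. The non-generic points form
a proper analytic subset of $B$.

Let $S'$ be the set of pairs $(t,\lambda)$ such that $\lambda$ is not a
critical value of $F(\cdot,t)$. The lattices
$Q_{t,\lambda}=\widetilde H_n(X_{t,\lambda};\ZZ)$, where $X_{t,\lambda}$
is the Milnor fiber $\{F(\cdot,t)=\lambda\}$, form a local system on
$S'$. We write $(\ |\ )$ for $(-1)^\ell$ times the intersection pairing.
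It is flat, symmetric, and integer valued.

Let $t$ be generic. A {\em vanishing path} is a rectifiable path
$\gamma$ that leaves a critical value along a straight segment and meets
no critical value afterwards. It may intersect itself. If it ends at
$\mu$, then it determines, up to sign, a vanishing cycle
$\beta\in Q_{t,\mu}$. We use the same letter for the parallel transports
of $\beta$ along $\gamma$. We need two facts from Picard--Lefschetz
theory (see \cite[Chapters 1 and 2]{AGV}).
\begin{enumerate}
\item[(PL1)] For any open disk containing $\mu$ and all critical values,
$Q_{t,\mu}$ is generated by cycles that vanish along paths in this disk.
In fact, any distinguished system of paths gives a basis.
\item[(PL2)] If $\varphi$ vanishes at the critical value $u$, then
$(\varphi|\varphi)=2$ and the monodromy around $u$ is
$\alpha\mapsto\alpha-(\alpha|\varphi)\varphi$.
\end{enumerate}

\subsection{Period vectors}
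For $\alpha\in Q_{t,\lambda}$ and $k\in\ZZ$ put
\begin{equation}\label{period}
I^{(k)}_\alpha(t,\lambda)=-(2\pi)^{-\ell}\,d_t\,
\partial_\lambda^{k+\ell}\int_\alpha d_x^{-1}\omega\ \in\ T_t^*B\cong H.
\end{equation}
Negative powers of $\partial_\lambda$ have their usual meaning in the
Gauss--Manin system:
$\partial_\lambda^{-m}\int_\alpha d_x^{-1}\omega=
\frac1{m!}\int_\Delta(\lambda-F)^m\omega$, where $\Delta$ is a chain in
the Milnor ball with boundary $\alpha$. For a vanishing cycle, $\Delta$
can be taken to be the Lefschetz thimble, so $\partial_\lambda^{-1}$ is
integration from the critical value.

Since $\omega$ is primitive, for every tangent vector $v$ we have
\begin{align}
\label{de1}
\partial_v I^{(k)}_\alpha&=-v\bullet I^{(k+1)}_\alpha,\qquad
\partial_\lambda I^{(k)}_\alpha=I^{(k+1)}_\alpha,\\
\label{de2}
(\lambda-E\bullet)I^{(k+1)}_\alpha&=
\big(\theta-k-\tfrac12\big)I^{(k)}_\alpha,
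\end{align}
where the grading operator $\theta\in\operatorname{End}(H)$ is constant
and skew-symmetric. Equation \eqref{de2} extends the periods, together
with the local system, to all non-critical $\lambda\in\CC$. Everything
is invariant under the translations
$(t,\lambda)\mapsto(t+c\one,\lambda+c)$, so we also replace $B$ by
$B+\CC\one$. A further enlargement of $B$ is made in \cite{M2}. We do
not need it, but our proof covers it as well (see Remark
\ref{rem:domain}).

We use two classical properties of the periods, whose short proofs are
recalled in Appendix \ref{app}. First, if $\varphi$ is the cycle
vanishing at $u=u(t)$ for $t$ near a generic point, then
\begin{equation}\label{local}
(\lambda-u)^{k+1/2}\,I^{(k)}_\varphi(t,\lambda)\quad
\text{is holomorphic in $(t,\lambda)$ near $\lambda=u$}.
\end{equation}
The second is Saito's formula
\begin{equation}\label{saito}
\big((\lambda-E\bullet)I^{(0)}_\alpha(t,\lambda),
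I^{(0)}_\beta(t,\lambda)\big)=(\alpha|\beta),\qquad
\alpha,\beta\in Q_{t,\lambda}.
\end{equation}

\subsection{The phase factors}
Put $r(t)=\max_i|u_i(t)|$ and
\[
D=\big\{(t,\lambda,\mu)\ :\ (t,\mu)\in S',\
|\lambda|>\max(|\mu|,r(t))\big\}.
\]
The phase factor of $\alpha\in Q_{t,\lambda}$ and $\beta\in Q_{t,\mu}$
is $B_{\alpha,\beta}=e^{\Omega_{\alpha,\beta}}$, where
\begin{equation}\label{series}
\Omega_{\alpha,\beta}(t,\lambda,\mu)=\sum_{k=0}^\infty(-1)^{k+1}
\big(I^{(k)}_\alpha(t,\lambda),I^{(-k-1)}_\beta(t,\mu)\big).
\end{equation}
As in \cite{M2}, this is understood as an expansion at $\lambda=\infty$,
which is a regular singular point of \eqref{de2}. Namely,
$I^{(0)}_\alpha$ is a finite sum of terms
$\lambda^a(\log\lambda)^bP(t,\lambda^{-1})$, where each $P$ is a power
series in $\lambda^{-1}$ whose sum is holomorphic in $(t,\lambda)$ for
$|\lambda|>r(t)$. Each derivative $\partial_\lambda$ lowers the powers
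of $\lambda$ by one. Hence \eqref{series} is a formal series of the same
shape, and only finitely many $k$ contribute to each of its
coefficients.

Consider the following multivalued 1-form in one variable $z$:
\begin{equation}\label{eta}
\eta_{\alpha,\beta}(t,\lambda)=
\big((\lambda-E\bullet)I^{(0)}_\alpha(t,\lambda),I^{(0)}_\beta(t,z)\big)\,
\frac{dz}{z-\lambda}.
\end{equation}
If $\beta$ vanishes along a path $\gamma$ that avoids $\lambda$, then
$\int_\gamma\eta_{\alpha,\beta}$ converges by \eqref{local}.

\begin{theorem}\label{t1}
The expansion \eqref{series} converges locally uniformly on $D$. Suppose
that $(t,\lambda,\mu)\in D$, that $t$ is generic, that
$\alpha\in Q_{t,\lambda}$, and that $\beta\in Q_{t,\mu}$ vanishes along
a path $\gamma$ avoiding $\lambda$.
\begin{enumerate}
\item[(a)] If $\gamma$ lies in the disk $|z|<|\lambda|$, then
$\Omega_{\alpha,\beta}(t,\lambda,\mu)=\int_\gamma\eta_{\alpha,\beta}(t,\lambda)$.
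\item[(b)] For arbitrary $\gamma$, the same equality holds modulo
$\tpi\,\ZZ$.
\end{enumerate}
\end{theorem}

\subsection{The phase form and analytic extension}
Let $B'=\{t\in B:(t,0)\in S'\}$. The phase form is the multivalued
1-form on $B'$ given by\footnote{In the displayed definition in
\cite[Section 2.5]{M2} the parameter $\xi$ is attached to $\alpha$. The
proofs there attach it to $\beta$ (see the proof of
\cite[Lemma 4.2]{M2}), as the relation with $\Omega_{\alpha,\beta}$
requires. We follow the proofs.}
\[
\W_{\alpha,\beta}(t,\xi)=I^{(0)}_\alpha(t,0)\bullet I^{(0)}_\beta(t,\xi)
\ \in\ T^*_tB,\qquad |\xi|<\min_i|u_i(t)|,
\]
where $\beta$ is transported from $0$ to $\xi$ along the straight
segment. Our goal is the following theorem.

\begin{theorem}[{Milanov \cite[Theorem 2.3]{M2}}]\label{t2}
Let $(t,\lambda,\mu)\in D$, let $C\subset B'$ be a loop based at
$t-\lambda\one$, and let $w$ be the monodromy along $C$. Suppose that
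$|\mu-\lambda|$ is small enough for the phase form to be defined along
$C$, that is, $|\mu-\lambda|<|u_i(t')|$ for all $i$ and all $t'\in C$.
Identify $Q_{t,\lambda}$ and $Q_{t,\mu}$ along the segment
$[\lambda,\mu]$. Then for all $\alpha,\beta\in Q_{t,\lambda}$
\begin{equation}\label{main}
\oint_{t'\in C}\W_{\alpha,\beta}(t',\mu-\lambda)
-\Omega_{w(\alpha),w(\beta)}(t,\lambda,\mu)
+\Omega_{\alpha,\beta}(t,\lambda,\mu)\ \in\ \tpi\,\ZZ.
\end{equation}
\end{theorem}

As we shall see, \eqref{main} says that analytic continuation along $C$
takes $B_{\alpha,\beta}$ to $B_{w(\alpha),w(\beta)}$. In particular, the
phase factors are single valued on the monodromy covering space. The
answer to Givental's question is another special case.

\begin{corollary}[{\cite[Corollary 2.4]{M2}}]\label{c1}
If the monodromy along a loop $C\subset B'$ fixes the integral cycles
$\alpha$ and $\beta$, then
$\oint_{t\in C}\W_{\alpha,\beta}(t,\xi)\in\tpi\,\ZZ$.
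\end{corollary}

\section{The phase factors at a generic point}\label{sec:generic}

\subsection{The derivatives}
The first identity below is standard. The second is a form of
\cite[Proposition 2.3]{M1}.

\begin{lemma}\label{deriv}
As formal series at $\lambda=\infty$,
\begin{align}
\label{dt}
d_t\,\Omega_{\alpha,\beta}&=
I^{(0)}_\alpha(t,\lambda)\bullet I^{(0)}_\beta(t,\mu),\\
\label{dmu}
(\mu-\lambda)\,\partial_\mu\Omega_{\alpha,\beta}&=
\big((\lambda-E\bullet)I^{(0)}_\alpha(t,\lambda),I^{(0)}_\beta(t,\mu)\big).
\end{align}
\end{lemma}

\begin{proof}
Put $a_k=I^{(k)}_\alpha(t,\lambda)$ and $b_k=I^{(-k)}_\beta(t,\mu)$, so
that $\Omega_{\alpha,\beta}=\sum_{k\ge0}(-1)^{k+1}(a_k,b_{k+1})$. Both
identities are telescoping sums $\sum_{k\ge0}(-1)^k(c_k+c_{k+1})=c_0$,
in which any given monomial in $\lambda$ and $\log\lambda$ occurs in
only finitely many $c_k$.

For \eqref{dt} take $c_k=(v\bullet a_k,b_k)$. By \eqref{de1} we have
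$\partial_v(a_k,b_{k+1})=-(c_k+c_{k+1})$, and $c_0=(v,a_0\bullet b_0)$.

For \eqref{dmu} take $c_k=((\lambda-E\bullet)a_k,b_k)$. By \eqref{de2}
and the skew-symmetry of $\theta$,
\[
c_{k+1}=\big((\theta-k-\tfrac12)a_k,b_{k+1}\big)
=-\big(a_k,(\theta+k+\tfrac12)b_{k+1}\big)
=-\big(a_k,(\mu-E\bullet)b_k\big).
\]
Hence
$(\mu-\lambda)\partial_\mu(a_k,b_{k+1})=(\mu-\lambda)(a_k,b_k)=-(c_k+c_{k+1})$.
\end{proof}

\subsection{The residues}
The next lemma is the only place where integrality enters the proof.

\begin{lemma}\label{residue}
Let $t$ be generic, $(t,\lambda)\in S'$, and $\alpha\in Q_{t,\lambda}$.
Let $\gamma$ and $\gamma'$ be vanishing paths that avoid $\lambda$ and
share an initial segment. Suppose that their remaining parts are
homotopic, with fixed ends, in $\CC\setminus\{u_1,\dots,u_N\}$. Then they
have the same vanishing cycle $\beta$, and
\[
\int_\gamma\eta_{\alpha,\beta}(t,\lambda)-
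\int_{\gamma'}\eta_{\alpha,\beta}(t,\lambda)\ \in\ \tpi\,\ZZ.
\]
\end{lemma}

\begin{proof}
The difference $\gamma-\gamma'$ lifts to a closed contour in the
universal cover of $\CC\setminus\{u_1,\dots,u_N\}$. On this simply
connected surface $\beta$ is single valued, and $\eta_{\alpha,\beta}$ is
a meromorphic 1-form with poles only over $\lambda$. At a point over
$\lambda$, the flat section $\beta$ takes some value
$\beta'\in Q_{t,\lambda}$. By \eqref{saito} the residue there is
$(\alpha|\beta')$, which is an integer. The lemma follows from the
residue theorem.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}
Let $\gamma$ be as in (a), and let $u$ be its starting point. Each
coefficient of the formal series $\Omega_{\alpha,\beta}(t,\lambda,z)$ is
a finite linear combination of components of the vectors
$I^{(-k-1)}_\beta(t,z)$, $k\ge0$. By \eqref{local} it tends to $0$ as
$z\to u$ along $\gamma$. We divide \eqref{dmu} by $\mu-\lambda$ and
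integrate each coefficient along $\gamma$. This gives
\[
\Omega_{\alpha,\beta}(t,\lambda,\mu)=
-\Big((\lambda-E\bullet)I^{(0)}_\alpha(t,\lambda),\
\sum_{m=0}^\infty\lambda^{-m-1}\int_\gamma z^m I^{(0)}_\beta(t,z)\,dz\Big).
\]
Since $\max_\gamma|z|<|\lambda|$, the geometric series converges
uniformly on $\gamma$, and the right-hand side converges to
$\int_\gamma\eta_{\alpha,\beta}$. This proves (a).

The convergence is uniform under small variations of $(t,\lambda,\mu)$,
and by (PL1) and linearity it holds for every $\beta\in Q_{t,\mu}$. Thus
the power series in $\lambda^{-1}$ that make up \eqref{series} converge
locally uniformly on $D$ outside a proper analytic subset. Their partial
sums are holomorphic across this subset, so by the maximum principle
they converge locally uniformly on all of $D$.

For (b), choose $R$ with $\max(|\mu|,r(t))<R<|\lambda|$. The radial
retraction of $\CC$ onto the disk $|z|\le R$ deforms $\gamma$, without
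crossing any critical value, into a path $\gamma'$ in that disk. Apply
(a) to $\gamma'$ and Lemma \ref{residue} to the pair $\gamma,\gamma'$.
\qed

\section{Analytic continuation}\label{sec:cont}

\subsection{Proof of Theorem \ref{t2}}
We keep $\lambda$ and $\mu$ fixed and let the deformation parameter run
along the loop $C+\lambda\one$. Write this loop as $t_s$, $0\le s\le1$,
with $t_0=t_1=t$. By assumption, no critical value $u_i(t_s)$ lies on
the segment $[\lambda,\mu]$. Let $\alpha_s\in Q_{t_s,\lambda}$ and
$\beta_s\in Q_{t_s,\mu}$ be the parallel transports of $\alpha$ and
$\beta$, so that $\alpha_1=w(\alpha)$ and $\beta_1=w(\beta)$. By
translation invariance,
\[
\W_{\alpha,\beta}(t'-\lambda\one,\mu-\lambda)=
I^{(0)}_\alpha(t',\lambda)\bullet I^{(0)}_\beta(t',\mu).
\]
This 1-form continues analytically along the loop, and by \eqref{dt} it
is the differential of $\Omega_{\alpha,\beta}(\cdot,\lambda,\mu)$ near
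$t$. Therefore $\Omega_{\alpha,\beta}(\cdot,\lambda,\mu)$ also continues
along the loop, and its final value is
\begin{equation}\label{final}
\Omega_{\alpha,\beta}(t,\lambda,\mu)+
\oint_{t'\in C}\W_{\alpha,\beta}(t',\mu-\lambda).
\end{equation}
We have to show that this number equals
$\Omega_{w(\alpha),w(\beta)}(t,\lambda,\mu)$ modulo $\tpi\,\ZZ$.

The non-generic points have real codimension at least $2$, and the
expression in \eqref{main} depends continuously on the loop and on its
base point. Since $\tpi\,\ZZ$ is closed, we may assume that the loop is
smooth and that every $t_s$ is generic. By (PL1) and linearity, we may
also assume that $\beta$ vanishes along a path $\gamma_0$ in the disk
$|z|<|\lambda|$.

The points $u_1(t_s),\dots,u_N(t_s),\lambda,\mu$ are distinct for every
$s$. Hence there is a smooth isotopy $h_s$ of $\CC$, with
$h_0=\mathrm{id}$, that fixes $\lambda$ and $\mu$ and that near each
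$u_i(t_0)$ is the translation taking it to $u_i(t_s)$. Then
$\gamma_s=h_s\circ\gamma_0$ is a vanishing path for $t_s$. It avoids
$\lambda$, ends at $\mu$, and has vanishing cycle $\beta_s$. We claim
that the continuation of $\Omega_{\alpha,\beta}$ is given by
\begin{equation}\label{drag}
\int_{\gamma_s}\eta_{\alpha_s,\beta_s}(t_s,\lambda),\qquad 0\le s\le1.
\end{equation}

Indeed, fix $s$, let $u(t_s)$ be the starting point of $\gamma_s$, and
let $p$ be a point close to it on the initial segment. For $t'$ near
$t_s$, replace $[u(t_s),p]$ by $[u(t'),p]$ and keep the rest of
$\gamma_s$. Let $G_s(t')$ be the integral of
$\eta_{\alpha_s,\beta_s}(t',\lambda)$ along the resulting path. The
integral over the fixed part is holomorphic in $t'$. So is the integral
over the segment, because by \eqref{local} the substitution
$z=u(t')+(p-u(t'))y^2$, $0\le y\le1$, removes the singularity of the
integrand. By Cauchy's theorem, $G_{s'}$ and $G_s$ agree near $t_{s'}$
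when $s'$ is close to $s$. Finally,
$G_0=\Omega_{\alpha,\beta}(\cdot,\lambda,\mu)$ near $t$ by Theorem
\ref{t1}(a). This proves the claim.

Taking $s=1$ in \eqref{drag}, we see that \eqref{final} equals
$\int_{\gamma_1}\eta_{w(\alpha),w(\beta)}(t,\lambda)$. The cycle
$w(\beta)$ vanishes along $\gamma_1$, so by Theorem \ref{t1}(b) this
integral equals $\Omega_{w(\alpha),w(\beta)}(t,\lambda,\mu)$ modulo
$\tpi\,\ZZ$. \qed

\begin{remark}\label{rem:domain}
In \cite[Section 2.3]{M2} the base is enlarged once more, by continuing
the system \eqref{de1}--\eqref{de2} analytically along a path on which
the $u_i$ stay distinct. The proof above applies to loops in the larger
base as well, because everything it uses survives such a continuation.
The local system and the properties (PL1) and (PL2) are carried along by
an isotopy of the plane. Translation invariance and the formulas
\eqref{de1}, \eqref{de2}, and \eqref{saito} are analytic identities. So
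is \eqref{local}: it says that the negative Laurent coefficients at
$\lambda=u$ of the single valued function
$(\lambda-u)^{k+1/2}I^{(k)}_\varphi$ vanish, and these coefficients are
holomorphic in $t$.
\end{remark}

\subsection{Proof of Corollary \ref{c1}}
Fix $\lambda\neq0$ and conjugate $C$ by a path in $B'$ so that it is
based at $-\lambda\one$. For small $\xi$ this does not change the
integral, because $\alpha$ and $\beta$ are invariant. Theorem \ref{t2}
with $t=0$ and $\mu=\lambda+\xi$ gives the statement for all small $\xi$
with $|\lambda+\xi|<|\lambda|$. The integral is holomorphic in $\xi$, so
it is constant. \qed

\section{Locality}\label{sec:loc}

The second property of the phase factors needed for vertex algebra
representations is their symmetry, which expresses the mutual locality
of the vertex operators. In \cite[Corollary 2.2 and Lemma 4.2]{M2} it is
derived from the polylogarithm formula. It also follows from Theorem
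\ref{t1}.

\begin{proposition}
Let $t\in B$, let $U$ be an open disk whose closure lies in
$\{|z|>r(t)\}$, and let $\alpha,\beta$ be flat families of integral
cycles over $U$. Then $B_{\alpha,\beta}(t,\lambda,\mu)$ extends from the
region $|\lambda|>|\mu|$ to $U\times U$ as
$(\lambda-\mu)^{(\alpha|\beta)}$ times a nowhere vanishing holomorphic
function, and
\[
B_{\alpha,\beta}(t,\lambda,\mu)=B_{\beta,\alpha}(t,\mu,\lambda).
\]
\end{proposition}

\begin{proof}
Put $a=I^{(0)}_\alpha(t,\lambda)$ and $b=I^{(0)}_\beta(t,\mu)$.
Translation invariance and \eqref{dt} give
$(\partial_\lambda+\partial_\mu)\Omega_{\alpha,\beta}=-(a,b)$. Together
with \eqref{dmu}, this shows that for fixed $t$
\[
d\Omega_{\alpha,\beta}=
\frac{(a,(\mu-E\bullet)b)\,d\lambda-((\lambda-E\bullet)a,b)\,d\mu}
{\lambda-\mu}.
\]
By \eqref{saito}, this form differs from
$(\alpha|\beta)\,d\log(\lambda-\mu)$ by a closed holomorphic form on
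$U\times U$, which proves the first statement. The form is also
invariant under the exchange of $(\alpha,\lambda)$ and $(\beta,\mu)$.
Hence
\[
\varepsilon(\alpha,\beta)=
B_{\alpha,\beta}(t,\lambda,\mu)/B_{\beta,\alpha}(t,\mu,\lambda)
\]
does not depend on $\lambda$ and $\mu$. It is multiplicative in each
cycle and continuous in $t$, so we may assume that $t$ is generic and
check that $\varepsilon=1$ on a basis.

Take a distinguished system of paths ending at the center of $U$ and
shorten them slightly. We get disjoint vanishing paths
$\gamma_1,\dots,\gamma_N$ that end in $U$ and whose vanishing cycles
$\varphi_1,\dots,\varphi_N$ form a basis. Letting $\mu\to\lambda$, we
find $\varepsilon(\varphi_i,\varphi_i)=(-1)^{(\varphi_i|\varphi_i)}=1$.

Let $i\ne j$. Given $\lambda\ne\mu$ in $U$, prolong $\gamma_j$ inside
$U$ to $\mu$ and push it off $\lambda$. By Lemma \ref{residue}, the
exponential of the integral of $\eta_{\varphi_i,\varphi_j}(t,\lambda)$
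along this path is a well defined holomorphic function of
$(\lambda,\mu)$. By Theorem \ref{t1}(b) it equals
$B_{\varphi_i,\varphi_j}$ for $|\lambda|>|\mu|$, and hence for all
$\lambda\neq\mu$. Thus, for $\lambda$ and $\mu$ near the ends of
$\gamma_i$ and $\gamma_j$ respectively,
\[
\varepsilon(\varphi_i,\varphi_j)=\exp\Big(
\int_{u_j}^{\mu}\eta_{\varphi_i,\varphi_j}(t,\lambda)-
\int_{u_i}^{\lambda}\eta_{\varphi_j,\varphi_i}(t,\mu)\Big),
\]
where the integrals follow $\gamma_j$ and $\gamma_i$. Since the two
paths are disjoint, this identity continues analytically as $\lambda$
and $\mu$ slide back along them towards $u_i$ and $u_j$. The vector
$(\lambda-E\bullet)I^{(0)}_{\varphi_i}=(\theta+\frac12)I^{(-1)}_{\varphi_i}$
stays bounded by \eqref{local}, and so does the corresponding vector for
$\varphi_j$. Hence both integrals tend to $0$, and
$\varepsilon(\varphi_i,\varphi_j)=1$.
\end{proof}

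\appendix
\section{Saito's formula}\label{app}

For completeness we recall the standard proofs of \eqref{local} and
\eqref{saito} (cf.\ \cite{S,G,BM}).

Let $t$ vary near a generic point, and let $u=u(t)$ be a critical value.
By the Morse lemma with parameters, near the corresponding critical
point there are coordinates $y$ in which $F=u+\frac12\sum_j y_j^2$.
Write $\omega=g(y,t)\,dy_0\wedge\dots\wedge dy_n$. In the coordinates
$u_1,\dots,u_N$ on $B$, both $E\bullet$ and the residue pairing are
diagonal, and $(\partial/\partial u,\partial/\partial u)=g(0,t)^2$. So
$e=g(0,t)\,du$ satisfies $(e,e)=1$ and $E\bullet e=ue$.

For small $\lambda-u>0$, the vanishing cycle $\varphi$ bounds the real
ball $\sum_j y_j^2\le2(\lambda-u)$. We integrate the Taylor series of
$g$ over this ball. The terms of odd degree drop out, and we obtain
\[
\int_\varphi d_x^{-1}\omega=\pm
\frac{(2\pi(\lambda-u))^{\ell+1/2}}{\Gamma(\ell+3/2)}\,
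\big(g(0,t)+O(\lambda-u)\big),
\]
where the last factor is holomorphic in $(t,\lambda)$. Substituting in
\eqref{period} gives \eqref{local}, and in particular
\begin{equation}\label{lead}
I^{(0)}_\varphi=\pm\sqrt2\,(\lambda-u)^{-1/2}\big(e+O(\lambda-u)\big).
\end{equation}

By continuity, it is enough to prove \eqref{saito} for generic $t$.
Denote its left-hand side by $q(\alpha,\beta)$. By \eqref{de2},
\[
\partial_\lambda q(\alpha,\beta)=
\big(I^{(0)}_\alpha,I^{(0)}_\beta\big)+
\big((\theta-\tfrac12)I^{(0)}_\alpha,I^{(0)}_\beta\big)+
\big(I^{(0)}_\alpha,(\theta-\tfrac12)I^{(0)}_\beta\big)=0.
\]
Thus $q$ is invariant under parallel transport in $\lambda$. Since
$\lambda-E\bullet$ is self-adjoint and multiplies $e$ by $\lambda-u$,
formula \eqref{lead} gives $q(\varphi,\varphi)=2+O(\lambda-u)$, so
$q(\varphi,\varphi)=2$. Invariance under the reflection in (PL2) now
yields
\[
q(\alpha,\varphi)=q\big(\alpha-(\alpha|\varphi)\varphi,-\varphi\big)
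=-q(\alpha,\varphi)+2(\alpha|\varphi).
\]
Hence $q(\alpha,\varphi)=(\alpha|\varphi)$ for every vanishing cycle
$\varphi$, and \eqref{saito} follows from (PL1).

\end{document}
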